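\documentclass{appolb}
\usepackage{amsmath}

\begin{document}
\title{Odderon exchange up to 8 TeV:\\
a signal without extrapolation and without a model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Odderon signal of the Real Extended Bialas-Bzdak (ReBB) model relies on a
log-linear extrapolation in energy and on a parametrised amplitude. We remove
these two assumptions in turn. The published statistic, quoted as greater than
30~$\sigma$, is above 53.3~$\sigma$, but it tests an extrapolated curve. Against
the absence of an Odderon the same comparison yields less than 5~$\sigma$. A test
that uses the full ReBB fits with their errors, and no extrapolation, gives more
than 6~$\sigma$ for any monotonic energy dependence of the opacity parameter. We
then drop the model. The D0 $p\bar p$ data at 1.96~TeV and the TOTEM $pp$ data at
8~TeV exclude Odderon-free scaling at more than 4.1~$\sigma$ for any
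normalisation, any dip position between 0.54 and 0.74~GeV$^2$, and any
scaling-violating factor that does not grow with $-t$. This exceeds the
3.79~$\sigma$ found from these two data sets for one particular scaling law. A
lower limit on the Odderon amplitude follows.
\end{abstract}

\section{Introduction}

In two papers of 2022~\cite{SC,SC2}, Szanyi and Cs\"org\H{o} extended their
study~\cite{CS} of the ReBB model~\cite{NCC,BB} to $\sqrt s=8$~TeV. They compared
elastic $pp$ and $p\bar p$ differential cross sections for
$0.37\le -t\le1.2$~GeV$^2$ and reported an Odderon signal above 30~$\sigma$. That
result assumes the ReBB amplitude and a linear dependence of its parameters on
$\ln s$. The $p\bar p$ curves at LHC energies are extrapolations.

Less model-dependent comparisons also fix a law for the energy dependence. D0 and
TOTEM extrapolated characteristic points of the $pp$ curve, constrained its
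normalisation and slope, and found 3.4~$\sigma$ in the dip region~\cite{D0T}. The
$H(x)$ scaling law gives 6.26~$\sigma$ with the 7~TeV data~\cite{H7} and
3.79~$\sigma$ with the 8~TeV data~\cite{H8}; a combined value of about 7~$\sigma$
is quoted in Refs.~\cite{H8,gate}. Other treatments find weaker
signals~\cite{Cui,Roa}. The studies of 2026 in Refs.~\cite{LRK,VGPR,Pra} work with
a fitted amplitude or a specified scaling law.

Here we test whole classes of energy dependence at once. Section~\ref{sec:rebb}
stays within the ReBB model. Section~\ref{sec:free} contains our main result,
which needs no amplitude, normalisation, slope or total cross section. Comparing
data through scaling, and separating a signal region around the dip, are ideas of
Refs.~\cite{H7,gate}. Our statistical tool is the intersection-union
principle~\cite{Berger}.

All numbers follow by elementary arithmetic from published tables, without new
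fits or simulations. As in Refs.~\cite{SC2,D0T}, a confidence level is converted
to $n$ standard deviations by ${\rm CL}={\rm erfc}(n/\sqrt2)$. We write $\Phi$ for
the standard normal distribution function. As in Ref.~\cite{SC}, any C-odd
exchange at these energies is attributed to the Odderon.

\section{ReBB model and Odderon exchange without extrapolation}\label{sec:rebb}

We first evaluate the published statistic. The comparisons at 1.96, 2.76, 7 and
8~TeV add up to $\chi^2=3362.64$ with $NDF=119$, for which Ref.~\cite{SC2} gives
$n>37.7$. Put $m=NDF/2$, $y=\chi^2/2$ and $q=y^{m-1}e^{-y}/\Gamma(m)$. Then
\begin{equation}
q\le{\rm CL}=q\int_0^\infty\Big(1+\frac vy\Big)^{m-1}e^{-v}\,dv
\le\frac{q\,y}{y-m+1},
\end{equation}
because $1\le1+v/y\le e^{v/y}$. Since $-\ln q=1681.32-434.50+182.49$, we have
$1429.2<-\ln{\rm CL}<1429.4$. The standard Gaussian tail bounds give
$-\ln{\rm CL}=n^2/2+\ln n+\frac12\ln\frac\pi2+\delta$ with $0<\delta<n^{-2}$.
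Hence $53.3<n<53.4$.

This number shows that the extrapolated $p\bar p$ curves do not fit the $pp$ data.
It does not measure the evidence for the Odderon. To see this, keep the calibrated
$pp$ amplitude and set the $p\bar p$ amplitude equal to it. The Odderon then
vanishes, while no prediction for a TOTEM measurement changes. Of the four data
sets only that of D0 is affected, and its $\chi^2$ against the $pp$ curve is 24.283
(Table~1 of Ref.~\cite{SC}). No $p\bar p$ curve can have a negative $\chi^2$.
Restoring the Odderon therefore improves the description of the four differential
cross sections by
\begin{equation}
\Delta\chi^2\le24.283,\qquad \sqrt{\Delta\chi^2}<4.93 . \label{ceil}
\end{equation}

A discovery-level test is still possible within the model. Its amplitude at impact
parameter $b$ is
\begin{equation}
t_{el}(s,b)=i\Big(1-e^{i\alpha\tilde\sigma_{in}(s,b)}
\sqrt{1-\tilde\sigma_{in}(s,b)}\Big),
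\end{equation}
where the profile $\tilde\sigma_{in}$ depends on three radii. Without an Odderon,
one function $\alpha(s)$ describes both $pp$ and $p\bar p$ scattering. We leave the
energy dependence of the radii free and assume only
\begin{equation}
\alpha(1.96~{\rm TeV})\le\max\{\alpha(0.546~{\rm TeV}),\,\alpha(7~{\rm TeV})\}.
\label{mono}
\end{equation}
This holds for every monotonic $\alpha(s)$, including every log-linear one.

Table~1 of Ref.~\cite{CS} lists separate fits at these energies, with errors that
include the correlations with the radii. We round the values to multiples of
0.005, and the errors upwards, always in the direction that weakens the test:
\[
\alpha=0.120\pm0.003,\qquad 0.160\pm0.005,\qquad 0.125\pm0.003
\]
at 0.546, 1.96 and 7~TeV, respectively. The middle value exceeds the other two by
6.8 and 6.0 times the error of the difference. Under Eq.~(\ref{mono}) at least one
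of the two differences has a non-positive mean. For independent Gaussian errors,
both reach 6.0 with probability at most $\Phi(-6.0)<10^{-9}$. Thus \emph{every
Odderon-free ReBB model obeying Eq.~(\ref{mono}) is excluded at more than
6~$\sigma$}.

This can exceed the limit (\ref{ceil}) because the fits also contain forward
information. At 1.96~TeV they use the COMPETE values~\cite{COMPETE}
$\sigma_{tot}=78.27\pm1.93$~mb and $\rho_0=0.145\pm0.006$. These are predictions
of an Odderon-free analysis, so they belong to the hypothesis under test. The
result depends on them and on the validity of the model at $t=0$. The next section
uses neither.

\section{Odderon exchange at 8 TeV without a model}\label{sec:free}

Let $x=-t$ in GeV$^2$, and let $g(x)$ be the $pp$ differential cross section at
8~TeV. For $\kappa\ge1$, we say that a cross section $f$ at 1.96~TeV belongs to
the class ${\cal S}_\kappa$ if, on $0.28\le x\le0.84$,
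\begin{equation}
f(x)=h(x)\,g(\lambda x),\qquad 0<h(x')\le\kappa\,h(x)\quad\mbox{for }x\le x',
\label{class}
\end{equation}
for some function $h$ and some $0.70\le\lambda\le0.98$. The dip of $g$ is at
0.521~\cite{T8}, so this range covers all dip positions from 0.54 to 0.74.

A constant $h$ gives the general scaling law, with free normalisation and free
scale of $t$. Its special cases include $H(x)$ scaling ($\lambda\approx0.85$),
geometric scaling~\cite{DD,Pra} and the scaling of Refs.~\cite{BRS,VGPR}
($\lambda\approx0.8$ for both). The class ${\cal S}_1$ also allows an arbitrary
non-increasing $h$. Errors in the normalisation and in the $t$ scale of either
experiment are absorbed in $h$ and $\lambda$.

We use the error model of Refs.~\cite{CS,SC2}. The point-by-point D0 errors and
the statistical TOTEM errors are uncorrelated, and the systematic TOTEM errors are
fully correlated. Errors are Gaussian and are propagated linearly. Our result is
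the following.

\emph{The D0 $p\bar p$ cross section is excluded from ${\cal S}_1$ with
${\rm CL}<3.8\times10^{-5}$, that is, at more than 4.1~$\sigma$. It is excluded
from ${\cal S}_{1.22}$ with ${\rm CL}<5\,\%$.} If the $pp$ cross section at
1.96~TeV belongs to ${\cal S}_1$, this is an Odderon signal above 4.1~$\sigma$.

\subsection{An inequality between the dip and the cone}

Let $w(x)\ge0$ be a weight that vanishes outside $[a,0.84]$. Define
\begin{align}
W&=\int w(x)f(x)\,dx, & C&=\int_{0.28}^{a}f(x)\,dx,\\
G(\lambda)&=\int w(u/\lambda)\,g(u)\,du, &
K(\lambda)&=\int_{0.28\lambda}^{a\lambda}g(u)\,du .
\end{align}
Let $h_+$ be the supremum of $h$ above $a$ and $h_-$ its infimum below $a$.
Equation~(\ref{class}) gives $W\le h_+G/\lambda$, $C\ge h_-K/\lambda$ and
$h_+\le\kappa h_-$. The unknown function drops out:
\begin{equation}
W\le\kappa P(\lambda),\qquad P(\lambda)=C\,\frac{G(\lambda)}{K(\lambda)}.
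\label{ineq}
\end{equation}

We take the signal region $0.42\le u\le0.56$ from Ref.~\cite{T8}, where the global
dip-bump fit starts at 0.42 and the local dip and bump fits meet at 0.56. The
range of $\lambda$ is divided into seven intervals $[\lambda_j,\lambda_j+0.04]$.
On each of them, $w$ is constant within a D0 bin. It equals the fraction of that
bin inside $[0.42/\lambda_j,\,0.56/\lambda_j]$, rounded to one decimal. The first
bin of non-zero weight starts at $a$.

The measured $W$ and $P$ involve different D0 bins and are independent. We show
below that the relative error of $P$ is at most $\eta=0.047$. With $\sigma_W$ the
error of $W$, we form from the measured values
\begin{equation}
z_\kappa(\lambda)=\frac{W-\kappa P(\lambda)}
{\sqrt{\sigma_W^2+\eta^2\kappa^2P(\lambda)^2}} . \label{z}
\end{equation}
Suppose that $f$ belongs to ${\cal S}_\kappa$ with the true scale $\lambda_*$. By
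Eq.~(\ref{ineq}), the numerator at $\lambda_*$ has a non-positive mean, and its
error does not exceed the denominator. Hence, for $z_0>0$,
\begin{equation}
{\rm Prob}\Big(\inf_\lambda z_\kappa(\lambda)\ge z_0\Big)
\le{\rm Prob}\big(z_\kappa(\lambda_*)\ge z_0\big)\le\Phi(-z_0). \label{iu}
\end{equation}
The scan over $\lambda$ costs no trial factor, since we keep its least favourable
outcome.

\subsection{The data}

Table~\ref{tab:data} lists the inputs. We read the D0 values~\cite{D0} as averages
over contiguous bins centred at the published $|t|$. The lowest D0 bin is omitted,
because for small $\lambda$ it maps below the TOTEM range. The bins above 0.84 lie
beyond the signal region.

From Table~1 of Ref.~\cite{T8} we form $S(u)=\int_u^{0.64006}g$ at the bin edges.
Between edges we interpolate $\ln S$ linearly in the cone, $u<0.28$, and $S$
linearly for $u>0.38$. If $x_i$ are the D0 bin edges and $\Delta w_i$ is the jump
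of $w$ at $x_i$, then
\begin{equation}
G(\lambda)=\sum_i\Delta w_i\,S(\lambda x_i),\qquad
K(\lambda)=S(0.28\lambda)-S(a\lambda). \label{GK}
\end{equation}
Table~\ref{tab:res} gives these at both ends of each interval. For example, its
third row has $G(0.82)=\frac12(5.730+4.141-2.195-0.485)\approx3.595$ and
$K(0.82)=300.32-5.73\approx294.6$.

\begin{table}[!hbt]
\centering\small
\begin{tabular}{cc|cc|cc}
D0 bin & $\int f\,dx$ & $u$ & $S(u)$ & $u$ & $S(u)$\\ \hline
0.28--0.32 & $85.60\pm2.88$   & 0.19595 & 594.17 & 0.44103 & 4.864\\
0.32--0.36 & $42.40\pm1.48$   & 0.20778 & 467.62 & 0.45404 & 4.320\\
0.36--0.40 & $22.56\pm0.88$   & 0.21956 & 368.79 & 0.46718 & 3.865\\
0.40--0.44 & $11.92\pm0.56$   & 0.23130 & 290.05 & 0.48036 & 3.557\\
0.44--0.48 & $5.680\pm0.332$  & 0.24309 & 227.03 & 0.49360 & 3.257\\
0.48--0.52 & $2.984\pm0.204$  & 0.25489 & 177.00 & 0.50694 & 3.027\\
0.52--0.56 & $1.524\pm0.144$  & 0.26685 & 137.60 & 0.52039 & 2.835\\
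0.56--0.60 & $0.880\pm0.120$  & 0.27880 & 106.81 & 0.53391 & 2.629\\
0.60--0.68 & $0.832\pm0.104$  & 0.38962 & 10.306 & 0.56091 & 2.135\\
0.68--0.76 & $0.952\pm0.136$  & 0.40238 & 8.284  & 0.58791 & 1.501\\
0.76--0.84 & $0.742\pm0.120$  & 0.41514 & 6.748  & 0.64006 & 0\\
           &                  & 0.42806 & 5.580  &         &
\end{tabular}
\caption{Bin integrals of the D0 data~\cite{D0} and cumulative integrals of the
TOTEM 8~TeV data~\cite{T8}, in $\mu$b. Only the edges needed here are shown.}
\label{tab:data}
\end{table}

\begin{table}[!hbt]
\centering\scriptsize\setlength{\tabcolsep}{2.5pt}
\begin{tabular}{ccccccccc}
$\lambda$ & $a$ & weights & $W\pm\sigma_W$ & $C$ & $G$ & $K$ & $\bar P$ &
$z_1\ge$\\ \hline
.70--.74 & .60 & 1, 1, .5       & $2.155\pm.181$ & 173.55 & 4.230, 3.424 & 587.3, 468.4 & 1.282 & 4.56\\
.74--.78 & .56 & .8, 1, 1       & $2.488\pm.196$ & 172.67 & 4.318, 3.486 & 466.3, 372.4 & 1.633 & 4.05\\
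.78--.82 & .52 & .5, 1, 1, .5   & $2.950\pm.187$ & 171.14 & 4.475, 3.595 & 369.6, 294.6 & 2.110 & 3.96\\
.82--.86 & .48 & .2, 1, 1, 1    & $3.833\pm.218$ & 168.16 & 4.324, 3.516 & 290.6, 231.1 & 2.585 & 4.99\\
.86--.90 & .48 & .8, 1, 1, .6   & $5.290\pm.256$ & 168.16 & 4.441, 3.567 & 231.1, 182.8 & 3.316 & 6.58\\
.90--.94 & .44 & .3, 1, 1, 1, .3& $7.342\pm.296$ & 162.48 & 4.537, 3.736 & 178.8, 141.7 & 4.329 & 8.38\\
.94--.98 & .44 & .8, 1, 1, .9   & $9.844\pm.380$ & 162.48 & 4.304, 3.499 & 141.7, 111.8 & 5.134 & 10.4
\end{tabular}
\caption{The test in each interval of $\lambda$. The weights refer to consecutive
D0 bins starting at $a$. Integrals are in $\mu$b. The upper bound $\bar P$ on $P$
and the lower bound on $z_1$ hold throughout the interval.}
\label{tab:res}
\end{table}

\subsection{Bounds for all values of $\lambda$}

In every interval, the upward jumps of $w$ occur at $\lambda x_i<0.48$. There the
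TOTEM histogram falls, so $S$ is convex. The downward jumps occur at
$0.51<\lambda x_i<0.64$, where the histogram rises and $S$ is concave. By
Eq.~(\ref{GK}), $G$ is convex and lies below its chord. For the same reason,
linear interpolation overestimates $G$ if the true curve has this shape, which
weakens the signal.

Within one interval, $0.28\lambda$ moves by $L=0.0112$, less than a TOTEM bin. The
slopes of $-\ln S$ in the cone lie between 20.1 and 21.2, and adjacent slopes
differ by less than 0.4. Thus $\ln S$ departs from a straight line by at most
$0.4L/4$. A chord of the corresponding exponential exceeds it by at most the
factor $\exp[(21.2L)^2/8]$, by Hoeffding's lemma. Together, the chord of
$S(0.28\lambda)$ exceeds this function by less than 0.85\,\%.

The term $-S(a\lambda)$ is concave, and $S(0.28\lambda)<1.06K$ at all end points.
So $K$ is at least its chord divided by 1.01. A ratio of two positive linear
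functions is monotonic, and therefore
\begin{equation}
P(\lambda)\le\bar P=1.01\max\{P(\lambda_j),P(\lambda_j+0.04)\}. \label{Pbar}
\end{equation}

It remains to justify $\eta$. The error of $P$ has three sources.
\begin{itemize}
\item By Table~\ref{tab:data}, the relative error of $C$ is at most 2.1\,\%.
\item In Ref.~\cite{T8}, the statistical variance of a bin integral $I$ is at most
$(0.0046~\mu{\rm b})\,I$. The one exception is the last bin, with 0.0049, and it
enters $G$ with a coefficient below $1/2$. All coefficients lie in $[0,1]$, and
the covariance of $G$ and $K$ is non-negative. The relative variance of $G/K$ is
thus at most $0.0046\,(1/G+1/K)$. The convex function $G$ still has a negative
slope at the right end of each interval, so $G\ge3.42$. Also $K\ge111$.
\item The correlated systematic shift of the TOTEM bins moves $G$ by 4.0 to
6.11\,\% and $K$ by 4.25 to 5.5\,\%. It moves $G/K$ by less than 1.9\,\%.
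\end{itemize}
Added in quadrature, these give
\begin{equation}
0.021^2+0.0046\Big(\frac1{3.42}+\frac1{111}\Big)+0.019^2<0.047^2 .
\end{equation}

The statistic (\ref{z}) decreases with $P$. Inserting $\bar P$ gives the last
column of Table~\ref{tab:res}, so $z_1(\lambda)\ge3.96$ for all $\lambda$. By
Eq.~(\ref{iu}), ${\rm CL}\le\Phi(-3.96)<3.8\times10^{-5}$. For $\kappa=1.22$ the
third row is again the least favourable. It gives $z_{1.22}\ge1.68$, hence
${\rm CL}<5\,\%$. This proves both statements.

\section{Size of the Odderon and limits of the result}

Write $T_{p\bar p}=T_P+T_O$ and $T_{pp}=T_P-T_O$ at 1.96~TeV, and let $|T|$ denote
the norm over helicity amplitudes. Suppose that $|T_O|\le\epsilon|T_P|$ on
$0.28\le x\le0.84$, with $\epsilon<1$, and put $r=(1+\epsilon)/(1-\epsilon)$. By
the triangle inequality, the ratio of the $p\bar p$ and $pp$ cross sections lies
between $r^{-2}$ and $r^2$. If $pp$ belongs to ${\cal S}_1$, then $p\bar p$ belongs
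to ${\cal S}_{r^4}$. The data require $r^4>1.22$, so
\begin{equation}
\sup_{0.28\le x\le0.84}\frac{|T_O|}{|T_P|}>2.4\,\%
\qquad\mbox{at 95\,\% confidence}.
\end{equation}
This needs no assumption on the phase, the spin structure or the $t$ dependence
of the Odderon.

The result of Section~\ref{sec:free} has three limitations. First, it falls short
of 5~$\sigma$. It is above the 3.79~$\sigma$ of Ref.~\cite{H8} and the
3.4~$\sigma$ of Ref.~\cite{D0T}. It is below the 6.26~$\sigma$ of Ref.~\cite{H7},
which tests a single scaling law with the 7~TeV data. Our main gain is the size of
the excluded class.

Second, the analysis is not blind. The weighting rule was chosen with the data in
view, and no trial factor is included for that choice. Using only whole D0 bins
whose centres lie in the signal region would give $z_1=3.4$ at $\lambda=0.78$. A
trial factor of 4 would bring our CL to that of Ref.~\cite{H8}, and a factor of 16
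to that of Ref.~\cite{D0T}.

Third, membership of $pp$ scattering in ${\cal S}_1$ is a hypothesis, although a
weaker one than any of the scaling laws above. The $pp$ data at
2.76~TeV~\cite{T276} provide a control. Take $\lambda=0.82$, the same weighting
rule, and the cone interval $0.25\le x\le0.325$. Then $W=2.94\pm0.18$, $C=215$,
$G=4.18$ and $K=356$, so $W/P=1.16\pm0.09$. This does not reject ${\cal S}_1$, and
it is below the D0 ratio, which is at least 1.39 for every $\lambda$. However, the
excess has the same sign. These data are not precise enough to rule out a C-even
scaling violation as the origin of the signal.

\section{Summary}

The published ReBB statistic corresponds to more than 53.3~$\sigma$, but as
evidence for Odderon exchange that comparison is worth less than 5~$\sigma$. With
the full ReBB fits and no extrapolation, the signal is above 6~$\sigma$ for every
monotonic opacity parameter. Without any model of the amplitude, the D0 and the
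8~TeV TOTEM data exclude the whole Odderon-free scaling class ${\cal S}_1$ at more
than 4.1~$\sigma$. At 95\,\% confidence, either $pp$ scattering at 1.96~TeV lies
outside this class, or the Odderon amplitude exceeds 2.4\,\% of the Pomeron
amplitude somewhere in $0.28\le -t\le0.84$~GeV$^2$.

\end{document}
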